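\documentclass[10pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fh}{\mathfrak h}

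\begin{document}

\title[Meyers' estimate for the Stokes system]{Meyers' estimate for the Stokes system on domains with Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B65, 76D07, 26D10, 46E35}
\keywords{Stokes system, higher integrability, Hardy's inequality, Gromov hyperbolic domain, solenoidal Lipschitz truncation}

\begin{abstract}
We show that on a bounded domain with Hardy's inequality the Stokes system obeys a global Meyers estimate if and only if a scalar equation of Darcy type does. The estimate fails on a H\"older domain with a uniform exterior cone condition. It holds, also for power-law fluids, if the domain is Gromov hyperbolic, and in this case we construct a solenoidal Lipschitz truncation with zero boundary values.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Meyers' estimate \cite{Mey} is a basic tool for elliptic problems with measurable coefficients: the gradient of a solution is integrable to a slightly higher power than the energy suggests, provided the data are. Versions up to the boundary were obtained, among others, by Gr\"oger \cite{Gro} and by Kilpel\"ainen and Koskela \cite{KK}. For the Dirichlet problem no smoothness of the domain is needed. It suffices that the complement is uniformly fat, which is also the standard sufficient condition for Hardy's inequality \cite{Anc,Lew,Wan}.

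Much less is known for the Stokes system
\begin{align*}
 -\Div (A\nabla u)+\nabla \pi=-\Div F, \quad \Div u=0 \quad\text{in } \Omega, \qquad u=0 \quad\text{on }\partial\Omega .
\end{align*}
Higher integrability goes back to Giaquinta and Modica \cite{GM}. There is an $L^p$-theory on Lipschitz domains \cite{BS,MW} and on Reifenberg flat domains \cite{BySo}, and a large-scale Meyers estimate at John boundaries \cite{HPZ}. All these domains are John domains, so the divergence has a bounded right inverse with values in $W^{1,p}_0(\Omega)$ \cite{ADM}, and the pressure is controlled by the velocity. A single outward cusp destroys this control, although it does no harm to Hardy's inequality. To our knowledge it has been an open question whether a fat complement is nevertheless sufficient for the Stokes system.

We answer this question in the negative and determine what is missing. Let $\delta$ be the distance to $\partial\Omega$. Assuming only Hardy's inequality, we prove that Meyers' estimate for the Stokes system is equivalent to Meyers' estimate for the scalar operator $\Div(\delta^2\nabla\,\cdot\,)$, that is, for Darcy's law with permeability $\delta^2$. The scalar estimate fails on an explicit domain whose boundary is Lipschitz except at one point. On the other hand, both estimates hold if the domain is Gromov hyperbolic, whether or not the pressure can be controlled.

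The idea is to use Hardy's inequality to replace the boundary condition by the integrability of $u/\delta$. After this, the constraint $\Div u=0$ is the only non-local feature of the energy space, and everything depends on whether the solenoidal fields admit a projection that is bounded for an interval of exponents. This principle is established in Section~\ref{sec-stab}. In Section~\ref{sec-crit} we transfer projections between the Stokes and the Darcy problem, and Section~\ref{sec-ex} contains the counterexample. In Section~\ref{sec-hyp} we build a projection on Gromov hyperbolic domains by decomposing a solenoidal field into solenoidal pieces with compact support.

The same decomposition settles a second problem. The solenoidal Lipschitz truncations of \cite{BDF,BDS} lose the zero boundary values on a general domain, see \cite[Sec.~4]{BBS}. M\^{\i}ndril\u{a} and Schwarzacher \cite{MS} overcame this for Lipschitz domains in $\R^3$. In Section~\ref{sec-trunc} we do so in every dimension and for all bounded Gromov hyperbolic domains with Hardy's inequality.

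\section{Notation}

\noindent In the whole paper $\Omega\subset\R^d$, $d\ge2$, is a bounded domain and $\delta:=\dist(\cdot,\partial\Omega)$. All functions are real, and we suppress their target spaces. Function spaces refer to $\Omega$ unless another set is indicated. We write $\|\cdot\|_p$ for the norm of $L^p$ and $\langle\cdot,\cdot\rangle$ for dual pairings. The Hardy--Littlewood maximal operator $M$ acts on functions on $\Omega$ after extension by zero. The symmetric part of a matrix $\xi$ is $\xi^s$, and $Du:=(\nabla u)^s$. Positive constants $c$ may change from line to line and may depend on $\Omega$ and on the exponents involved.

\begin{definition}
Let $p\in{]1,\infty[}$. We put
\begin{align*}
 [u]:=|\nabla u|+\frac{|u|}{\delta},\qquad X^p:=\{u\in W^{1,p}_{\mathrm{loc}}:[u]\in L^p\},
\end{align*}
with norm $\|[u]\|_p$. The solenoidal vector fields in $W^{1,p}_0$ and in $C_0^\infty$ form the spaces $V^p$ and $\cV$, respectively. Finally,
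\begin{align*}
 Z^p:=\{J\in L^p:\Div(\delta J)=0\text{ in }\Omega\},\qquad
 \cG^p:=\{\delta\nabla\pi:\pi\in W^{1,p}_{\mathrm{loc}}\}\cap L^p .
\end{align*}
\end{definition}

We say that $\Omega$ satisfies $(\mathrm H_p)$ if Hardy's inequality $\|u/\delta\|_p\le c\|\nabla u\|_p$ holds for all $u\in W^{1,p}_0$. The orthogonal projection onto a closed subspace $Y$ of $L^2$ is denoted by $\Pi_Y$.

\section{Main results}

\noindent A \emph{viscosity tensor with ellipticity $\kappa>0$} is a measurable family of linear maps $A(x)$ on $\R^{d\times d}$ with $|A(x)\xi|\le\kappa^{-1}|\xi|$ and $A(x)\xi:\xi\ge\kappa|\xi^s|^2$. It induces operators
\begin{align*}
 A_p:V^p\to(V^{p'})^*,\qquad \langle A_pu,v\rangle:=\int_\Omega A\nabla u:\nabla v\dd x .
\end{align*}
By Korn's inequality and the Lax--Milgram lemma $A_2$ is an isomorphism. Thus for $F\in L^2$ the \emph{Stokes problem}
\begin{align}\label{e-stokes}
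 \int_\Omega A\nabla u:\nabla v\dd x=\int_\Omega F:\nabla v\dd x,\quad v\in V^2,
\end{align}
has exactly one solution $u\in V^2$. We compare it with the \emph{Darcy problem}
\begin{align}\label{e-darcy}
 \Div(\delta^2\nabla\pi)=\Div(\delta G)\ \text{ in }\Omega,\qquad \pi\in W^{1,2}_{\mathrm{loc}},\quad \delta\nabla\pi\in L^2 .
\end{align}
No boundary condition is needed here. By Lemma~\ref{l-dual} below, for each $G\in L^2$ there is a solution, unique up to a constant, and $\delta\nabla\pi=\Pi_{\cG^2}G$.

\begin{theorem}\label{t-crit}
Let $\Omega\subset\R^d$ be a bounded domain that satisfies $(\mathrm H_2)$. Then the following are equivalent.
\begin{enumerate}
 \item There is $p>2$ such that for $A=\mathrm{Id}$ and every $F\in L^p$ the solution of \eqref{e-stokes} satisfies $\nabla u\in L^p$.
 \item There is $p>2$ such that for every $G\in L^p$ the solution of \eqref{e-darcy} satisfies $\delta\nabla\pi\in L^p$.
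 \item For every $\kappa>0$ there is $\eps_0>0$ such that $A_p$ is an isomorphism whenever $A$ has ellipticity $\kappa$ and $|p-2|<\eps_0$.
\end{enumerate}
\end{theorem}

Bi-Lipschitz maps do not act on $V^p$ in any evident way, since the Piola transform involves their derivative. The scalar criterion is not affected by this.

\begin{corollary}\label{c-bilip}
The class of bounded domains that satisfy $(\mathrm H_2)$ and the conditions of Theorem~\ref{t-crit} is invariant under bi-Lipschitz homeomorphisms.
\end{corollary}

Our second result shows that these conditions do not follow from fatness of the complement. We write $x=(x_1,x',x_d)$ with $x'=(x_2,\dots,x_{d-1})$.

\begin{theorem}[Failure of Meyers' estimate]\label{t-ex}
Let $d\ge3$ and $\sigma>0$. The domain
\begin{align*}
 \Omega_\sigma:=\bigl\{x\in\R^d:|x'|<x_d<1,\ |x_1|<\min\{x_d^{1+2\sigma},\,x_d^{1+3\sigma}+|x_2|\}\bigr\}
\end{align*}
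satisfies a uniform exterior cone condition, and hence $(\mathrm H_p)$ for all $p\in{]1,\infty[}$. Nevertheless, for $A=\mathrm{Id}$ and every $p>2$ there is $F\in L^p(\Omega_\sigma)$ such that the solution of \eqref{e-stokes} has $\nabla u\notin L^p(\Omega_\sigma)$. The operator $A_p$ is an isomorphism only for $p=2$.
\end{theorem}

\begin{remark}
The boundary of $\Omega_\sigma$ is Lipschitz away from the origin. Near the origin $\Omega_\sigma$ is the region above the graph of
\[
 \max\bigl\{|x'|,\ |x_1|^{1/(1+2\sigma)},\ (|x_1|-|x_2|)_+^{1/(1+3\sigma)}\bigr\},
\]
whose H\"older exponent $1/(1+3\sigma)$ can be arbitrarily close to $1$. For rational $\sigma$ the domain is semialgebraic.
\end{remark}

For the positive results we admit nonlinear stresses. These are Carath\'eodory maps $\cA:\Omega\times\R^{d\times d}\to\R^{d\times d}$ such that, for some $\kappa>0$ and $\mu\ge0$,
\begin{align}\label{e-struct}
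 |\cA(x,\xi)|\le\kappa^{-1}(|\xi|+\mu)^{p-1},\qquad \cA(x,\xi):\xi\ge\kappa|\xi^s|^p-\mu^p .
\end{align}
The model case is the power law $|\xi^s|^{p-2}\xi^s$. Gromov hyperbolic domains are defined in Subsection~\ref{ss-qh}.

\begin{theorem}\label{t-hyp}
Let $p\in{]1,\infty[}$ and $\kappa>0$, and let $\Omega\subset\R^d$ be a bounded Gromov hyperbolic domain that satisfies $(\mathrm H_p)$. Then there are $\eps_0,c>0$ with the following property. Suppose that $\cA$ obeys \eqref{e-struct}, that $q\in{]p,p+\eps_0]}$ and $F\in L^{q/(p-1)}$, and that $u\in V^p$ solves
\begin{align}\label{e-pstokes}
 \int_\Omega\cA(x,\nabla u):\nabla v\dd x=\int_\Omega F:\nabla v\dd x,\quad v\in V^p .
\end{align}
Then $u\in V^q$ and $\|[u]\|_q\le c\,\bigl\||F|^{1/(p-1)}+\mu\bigr\|_q$. In particular, if $p=2$, then the conditions of Theorem~\ref{t-crit} hold.
\end{theorem}

\begin{theorem}[Solenoidal Lipschitz truncation]\label{t-trunc}
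Let $p$ and $\Omega$ be as in Theorem~\ref{t-hyp}. For every $u\in V^p$ there is a function $g\ge|\nabla u|$ with $\|g\|_p\le c\|\nabla u\|_p$ such that the following holds. For each $\lambda>0$ there is a solenoidal Lipschitz field $u_\lambda$ on $\R^d$ that vanishes outside $\Omega$ and satisfies
\begin{align*}
 |\nabla u_\lambda|\le c\lambda,\qquad u_\lambda=u\ \text{ a.e.\ on }\{g\le\lambda\}.
\end{align*}
In particular,
\begin{align}\label{e-trunc}
 \lambda^p|\{u_\lambda\ne u\}|+\|\nabla(u-u_\lambda)\|_p^p\le c\int_{\{g>\lambda\}}g^p\dd x .
\end{align}
The constants depend only on $\Omega$ and $p$.
\end{theorem}

\begin{remark}
\begin{enumerate}
 \item Lipschitz domains, uniform and inner uniform domains, and all their quasiconformal images are Gromov hyperbolic \cite{BHK}. Such domains may have outward spikes and arbitrarily narrow passages. In that case they are not John domains, and in the presence of $(\mathrm H_p)$ the divergence has no bounded right inverse \cite{JKK}.
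 \item Bounded simply connected planar domains satisfy the hypotheses for every $p$. For them one could also pass to a stream function. Our proof uses no global potential and is the same in all dimensions.
 \item Under $(\mathrm H_p)$ the space $\cV$ is dense in $V^p$, see Lemma~\ref{l-dense}. So the two usual definitions of the energy space agree, and \eqref{e-pstokes} is equivalent to the formulation with a distributional pressure.
\end{enumerate}
\end{remark}

\section{Preliminaries}

\subsection{Hardy's inequality and weighted gradients}

Condition $(\mathrm H_p)$ holds if $\R^d\setminus\Omega$ is uniformly $p$-fat \cite{Lew,Wan}. In particular, a uniform exterior cone condition implies it for every $p\in{]1,\infty[}$. We shall also use the following result of Koskela and Zhong.

\begin{proposition}[\cite{KZ}]\label{p-kz}
If $\Omega$ satisfies $(\mathrm H_p)$, then it satisfies $(\mathrm H_q)$ for all $q<p$ close enough to $p$.
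\end{proposition}

The functions $\eta_n:=\min\{1,(n\delta-1)_+\}$ have compact support in $\Omega$ and satisfy $\delta|\nabla\eta_n|\le2\cdot\mathbf 1_{\{\delta\le2/n\}}$. Hence $\eta_nu\to u$ in $X^p$ for each $u\in X^p$. By mollification $C_0^\infty$ is dense in $X^p$. Thus $X^p\subset W_0^{1,p}$, and under $(\mathrm H_p)$ the two spaces coincide.

The weighted gradients $\delta\nabla\pi$ are familiar from the study of the divergence equation, compare \cite{DMRT,JKK}. We need the following duality.

\begin{lemma}\label{l-dual}
Let $p\in{]1,\infty[}$. The annihilator of $Z^p$ in $L^{p'}$ is $\cG^{p'}$, and $\delta^{-1}\cV$ is dense in $Z^p$. In particular, $L^2=\cG^2\oplus Z^2$ orthogonally.
\end{lemma}

\begin{proof}
Let $J\in Z^p$ and $\delta\nabla\pi\in\cG^{p'}$. If $\pi$ is bounded, we test $\Div(\delta J)=0$ with $\eta_n\pi$ and obtain
\begin{align*}
 |\langle J,\eta_n\delta\nabla\pi\rangle|\le2\|\pi\|_\infty\int_{\{\delta\le2/n\}}|J|\dd x\longrightarrow0 .
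\end{align*}
So $\langle J,\delta\nabla\pi\rangle=0$. Truncation and dominated convergence extend this to unbounded $\pi$. Conversely, if $G\in L^{p'}$ annihilates $\delta^{-1}\cV$, then $G/\delta$ is a gradient by de Rham's theorem. Altogether $\cG^{p'}\subset(Z^p)^\perp\subset(\delta^{-1}\cV)^\perp\subset\cG^{p'}$, and the Hahn--Banach theorem gives the density.
\end{proof}

\subsection{The quasihyperbolic metric}\label{ss-qh}

The quasihyperbolic distance $k(a,b)$ is the infimum of $\int_\gamma\delta^{-1}\dd s$ over the rectifiable curves $\gamma$ that join $a$ to $b$ in $\Omega$. The infimum is attained, and
\begin{align}\label{e-qh}
 \delta(b)\le e^{k(a,b)}\delta(a),\qquad|a-b|\le(e^{k(a,b)}-1)\delta(a),
\end{align}
see \cite{GO}. Minimizing curves are called geodesics.

\begin{definition}
The domain $\Omega$ is \emph{Gromov hyperbolic} if there is $\fh\ge0$ such that each point on a side of a geodesic triangle has $k$-distance at most $\fh$ from the union of the other two sides.
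\end{definition}

\begin{proposition}[{Ball separation, \cite{BHK}, \cite[Thm.~0.1]{BB}}]\label{p-sep}
If $\Omega$ is Gromov hyperbolic, then there is $C_0>0$ with the following property. If $w$ lies on a geodesic from $a$ to $b$, then every rectifiable curve from $a$ to $b$ in $\Omega$ meets the Euclidean ball $B(w,C_0\delta(w))$.
\end{proposition}

In the references this is stated for balls in the inner metric, which are contained in the Euclidean ones.

The remaining constructions of this section work on every bounded domain. First we introduce fields that transport a unit mass along a curve, in the spirit of \cite{ADM,DMRT}. Fix $\theta\in C_0^\infty(B(0,1))$ with integral $1$. For $a\in\Omega$ let $r(a):=\delta(a)/100$ and $\theta_a(y):=r(a)^{-d}\theta((y-a)/r(a))$. For each pair $a,b\in\Omega$ fix a geodesic $\gamma$ from $a$ to $b$, parametrized by quasihyperbolic length, and put
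\begin{align*}
 \beta(a,b)(y):=-\int_0^{k(a,b)}\theta_{\gamma(t)}(y)\Bigl(\gamma'(t)+(r\circ\gamma)'(t)\,\frac{y-\gamma(t)}{r(\gamma(t))}\Bigr)\dd t .
\end{align*}
The divergence of the integrand is $-\partial_t\theta_{\gamma(t)}$. Moreover $|(r\circ\gamma)'|\le|\gamma'|=\delta\circ\gamma$. Hence $\beta(a,b)\in C_0^\infty$, $\beta(a,a)=0$, and
\begin{align}\label{e-beta}
\begin{split}
 &\Div\beta(a,b)=\theta_b-\theta_a,\qquad[\beta(a,b)]\le c\,k(a,b)\,\delta^{-d},\\
 &k(a,y)\le k(a,b)+\tfrac1{50}\quad\text{for }y\in\supp\beta(a,b).
\end{split}
\end{align}

Next we fix a Whitney covering of $\Omega$ by balls $B_i:=B(x_i,r(x_i))$, $i\ge0$, such that the larger balls $B_i^*:=B(x_i,\delta(x_i)/2)$ have bounded overlap, and a partition of unity $0\le\varphi_i\in C_0^\infty(B_i)$ with $\delta|\nabla\varphi_i|\le c$. We write $i\sim j$ if $B_i\cap B_j\ne\emptyset$. In this case the segment from $x_i$ to $x_j$ lies in $\Omega$ and has quasihyperbolic length at most $1/40$. We also fix $\chi_i\in C_0^\infty(B_i^*)$, obtained from one function by translation and dilation, such that $\chi_i=1$ on the concentric ball $\frac12B_i^*$.

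\subsection{The divergence equation on a ball}

We use the following properties of Bogovski\u{\i}'s integral operators, as established by Costabel and McIntosh.

\begin{proposition}[{\cite[Sec.~3]{CM}}]\label{p-cm}
Let $B$ be the closed unit ball and $p\in{]1,\infty[}$.
\begin{enumerate}
 \item There is a linear operator $\fB$, independent of $p$, that maps distributions supported in $B$ to vector fields supported in $B$ and satisfies $\Div\fB f=f-\langle f,1\rangle\theta$ and $\|\fB f\|_{W^{n+1,p}(\R^d)}\le c_n\|f\|_{W^{n,p}(\R^d)}$ for all integers $n$.
 \item Every solenoidal $v\in W^{1,p}(\R^d)$ supported in $B$ is the row-wise divergence of a skew-symmetric matrix field $\Psi$ supported in $B$ with $\|\Psi\|_{W^{2,p}(\R^d)}\le c\|v\|_{W^{1,p}(\R^d)}$.
\end{enumerate}
\end{proposition}

Rescaling $\fB$ to $B_i$ gives operators $\fB_i$ such that, for $f$ and $w$ supported in $B_i$,
\begin{align}\label{e-bog}
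\begin{split}
 &\Div\fB_if=f-\langle f,1\rangle\theta_{x_i},\\
 &\|[\fB_if]\|_p\le c\|f\|_p,\qquad\|\fB_i\Div w\|_p\le c\|w\|_p .
\end{split}
\end{align}

\section{From projections to higher integrability}\label{sec-stab}

\noindent In this section we show that a suitable projection can take over the role of a pressure estimate.

\begin{definition}
A closed subspace $Y\subset L^p$ is \emph{stably complemented} if there are exponents $1<p_0<p<p_1<\infty$ and a linear projection $\Pi$ of $L^p$ onto $Y$ such that $\|\Pi U\|_q\le c\|U\|_q$ for $q\in\{p_0,p,p_1\}$ and $U\in L^p\cap L^q$.
\end{definition}

For $\eps\in{]0,1]}$ and $\Lambda>0$ we put
\begin{align*}
 m(t):=\min\{t,\Lambda\}^\eps,\qquad\Phi(t):=t^pm(t).
\end{align*}
All constants in this section are independent of $\eps$ and $\Lambda$. Note that $\Phi(E)$ is integrable for $0\le E\in L^p$, so that its integral may be absorbed, and that $\Phi(t)$ increases to $t^{p+\eps}$ as $\Lambda\to\infty$. We have $C^p\Phi(t)\le\Phi(Ct)\le C^{p+1}\Phi(t)$ for $C\ge1$. Distinguishing whether or not $s\le\tau t$, we find
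\begin{align}\label{e-young}
 s^at^{p-a}m(t)\le\tau^a\Phi(t)+\tau^{-p-1}\Phi(s),\qquad s,t\ge0,\ a\in{]0,p]},\ \tau\in{]0,1[}.
\end{align}

The first lemma is a truncated form of the nonlinear commutator estimates in \cite{RW,IS}. The integration over levels in its proof is modelled on \cite{Lew2}.

\begin{lemma}\label{l-comm}
Let $Y\subset L^p$ be stably complemented. Let $U\in Y$, $G\in Y^\perp$ and $E\in L^p$ satisfy $|U|\le E$ and $|G|\le E^{p-1}$. If $\eps$ is small enough, depending only on $Y$, then
\begin{align*}
 \Bigl|\int_\Omega G\cdot U\,m(E)\dd x\Bigr|\le c\,\eps\int_\Omega\Phi(E)\dd x .
\end{align*}
\end{lemma}

\begin{proof}
For $\lambda>0$ put $U^\lambda:=\mathbf 1_{\{E>\lambda\}}U$ and $U_\lambda:=U-U^\lambda$, and split $G$ in the same way. Since $U=\Pi U$ and $\langle G,\Pi U^\lambda\rangle=0$,
\begin{align*}
 \int_{\{E>\lambda\}}G\cdot U\dd x=\langle G^\lambda,\Pi U_\lambda\rangle-\langle G_\lambda,\Pi U^\lambda\rangle .
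\end{align*}
The modulus of the right-hand side is at most $c\|G^\lambda\|_{p_1'}\|U_\lambda\|_{p_1}+c\|G_\lambda\|_{p_0'}\|U^\lambda\|_{p_0}$. With $e:=E/\lambda$, Young's inequality bounds this by
\begin{align*}
 c\lambda^p\int_{\{e>1\}}\bigl(e^{(p-1)p_1'}+e^{p_0}\bigr)\dd x+c\lambda^p\int_{\{e\le1\}}\bigl(e^{p_1}+e^{(p-1)p_0'}\bigr)\dd x .
\end{align*}
The exponents in the first integral are smaller than $p$, and those in the second are larger. So for some $s>0$,
\begin{align*}
 \Bigl|\int_{\{E>\lambda\}}G\cdot U\dd x\Bigr|\le c\int_\Omega E^p\min\{E/\lambda,\lambda/E\}^s\dd x .
\end{align*}
We multiply by $\eps\lambda^{\eps-1}$ and integrate over $]0,\Lambda[$. The claim follows from Fubini's theorem, because for $\eps\le s/2$ we have
\begin{equation*}
 \int_0^\Lambda\lambda^{\eps-1}\min\{E/\lambda,\lambda/E\}^s\dd\lambda\le\frac3s\,m(E).\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{c-orth}
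A closed subspace $Y\subset L^2$ is stably complemented if and only if $\Pi_Y$ maps $L^p$ into itself for some $p>2$. In this case $\Pi_Y$ is bounded in the $L^q$-norm for all $q\in[p',p]$.
\end{corollary}

\begin{proof}
If $\Pi_YL^p\subset L^p$, then the closed graph theorem, the symmetry of $\Pi_Y$ and interpolation give the asserted bounds, so $Y$ is stably complemented.

Conversely, let $Y$ be stably complemented, and use $\Phi(t)=t^2m(t)$. For $F\in L^{2+\eps}$ put $U:=\Pi_YF$, $G:=F-U$ and $E:=|U|+|G|$. Then $E^2\le2|F|^2-4\,G\cdot U$. Lemma~\ref{l-comm} and \eqref{e-young} yield
\begin{align*}
 \int_\Omega\Phi(E)\dd x\le c(\eps+\tau^2)\int_\Omega\Phi(E)\dd x+2\tau^{-3}\int_\Omega\Phi(|F|)\dd x .
\end{align*}
For small $\eps$ and $\tau$ we absorb the first term on the right. Letting $\Lambda\to\infty$ gives $U\in L^{2+\eps}$.
\end{proof}

Next we combine the inequalities of Hardy and Korn in modular form.

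\begin{lemma}\label{l-hk}
Assume $(\mathrm H_p)$. If $\eps$ is small enough, then all vector fields $u\in W^{1,p}_0$ satisfy
\begin{align*}
 \int_\Omega\Phi([u])\dd x\le c\int_\Omega\Phi(|Du|)\dd x .
\end{align*}
\end{lemma}

\begin{proof}
Let $t:=|u|/\delta$ and $\psi:=\Phi^{1/p}$. The function $\psi$ is Lipschitz with $|\psi'|\le2m^{1/p}$ and $|\psi(s)-s\psi'(s)|\le\eps\psi(s)$. Hence $v:=\delta\psi(t)$ belongs to $X^p$ and
\begin{align*}
 |\nabla v|=\bigl|\psi'(t)\nabla|u|+(\psi(t)-t\psi'(t))\nabla\delta\bigr|\le2m(t)^{1/p}|\nabla u|+\eps\psi(t).
\end{align*}
Hardy's inequality for $v$ gives $\int\Phi(t)\le c\int|\nabla u|^pm(t)+c\eps^p\int\Phi(t)$. By \eqref{e-young} and absorption, $\int\Phi(t)\le c\int\Phi(|\nabla u|)$.

Now extend $u$ by zero. As $\Delta u=2\Div Du-\nabla\operatorname{tr}Du$, the gradient $\nabla u$ is obtained from $Du$ by second-order Riesz transforms. These are bounded on $L^{q_0}(\R^d)$ and $L^{q_1}(\R^d)$ for $q_0:=(1+p)/2$ and $q_1:=p+2$. Splitting $Du$ at height $\lambda$, we get
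\begin{align*}
 |\{|\nabla u|>\lambda\}|\le c\int_\Omega\min\bigl\{(|Du|/\lambda)^{q_0},(|Du|/\lambda)^{q_1}\bigr\}\dd x .
\end{align*}
We integrate against $\Phi'(\lambda)\dd\lambda$ and use that, for $s=|Du|$,
\[
 \lambda\Phi'(\lambda)\le(p+1)\max\{(\lambda/s)^p,(\lambda/s)^{p+1}\}\Phi(s).
\]
This gives $\int\Phi(|\nabla u|)\le c\int\Phi(|Du|)$ and completes the proof.
\end{proof}

\begin{proposition}\label{p-meyers}
Assume $(\mathrm H_p)$. Suppose that there is a linear projection $\fP$ of $X^p$ onto $V^p$ such that $\|[\fP u]\|_q\le c\|[u]\|_q$ for all $q$ in an open interval around $p$ and all $u\in X^p\cap X^q$. Then the conclusion of Theorem~\ref{t-hyp} on solutions of \eqref{e-pstokes} holds.
\end{proposition}

\begin{proof}
Let $\iota u:=(\nabla u,u/\delta)$. We first show that $Y:=\iota V^p$ is stably complemented. With $\Gamma$ the fundamental solution of $\Delta$, put
\begin{align*}
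 \fR(\Xi,h):=\sum_i\chi_i\,\Gamma*\Div(\varphi_i\Xi+\delta h\otimes\nabla\varphi_i).
\end{align*}
Young's convolution inequality and the Calder\'on--Zygmund inequality bound the $X^q$-norm of the $i$-th term by $c\|(\Xi,h)\|_{L^q(B_i)}$. So $\fR:L^q\to X^q$ is bounded for all $q\in{]1,\infty[}$. Furthermore $\fR\iota u=\sum_i\chi_i\Gamma*\Delta(\varphi_iu)=u$. Therefore $\iota\fP\fR$ is a projection onto $Y$ of the required kind.

Let $u$ solve \eqref{e-pstokes} and let $q=p+\eps$. Put
\begin{align*}
 f:=|F|^{1/(p-1)}+\mu,\quad E:=[u]+f,\quad U:=\iota u,\quad G:=(\cA(\cdot,\nabla u)-F,0).
\end{align*}
Then $G\in Y^\perp$, $|U|\le E$ and $|G|\le cE^{p-1}$. By \eqref{e-struct} we have $\kappa|Du|^p\le G\cdot U+2f^{p-1}E$. Using Lemma~\ref{l-hk} first, and then Lemma~\ref{l-comm} and \eqref{e-young}, we obtain
\begin{align*}
 \int_\Omega\Phi(E)\dd x&\le c\int_\Omega|Du|^pm(E)\dd x+c\int_\Omega\Phi(f)\dd x\\
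 &\le c(\eps+\tau^{p-1})\int_\Omega\Phi(E)\dd x+c\tau^{-p-1}\int_\Omega\Phi(f)\dd x .
\end{align*}
For small $\eps$ and $\tau$ we absorb and let $\Lambda\to\infty$. This gives $\|E\|_q\le c\|f\|_q$, and so $u\in X^q\subset W_0^{1,q}$.
\end{proof}

\begin{remark}
Without the constraint $\Div u=0$ the same proof applies with $\fP=\mathrm{Id}$. Thus $(\mathrm H_2)$ alone implies Meyers' estimate for the Laplacian and for the Lam\'e system. The failure in Theorem~\ref{t-ex} is caused by incompressibility.
\end{remark}

\section{Proof of Theorem~\ref{t-crit}}\label{sec-crit}

\noindent We split a vector field into a part that is always solenoidal and a smooth part that depends only on the fluxes between neighboring Whitney balls. For $w\in L^p_{\mathrm{loc}}$ these fluxes are
\begin{align*}
 w_{ij}:=\int_\Omega\varphi_i\,w\cdot\nabla\varphi_j\dd x .
\end{align*}
They vanish unless $i\sim j$, and
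\begin{align}\label{e-flux}
 \sum_jw_{ij}=0,\qquad\sum_iw_{ij}=-\langle\Div w,\varphi_j\rangle,\qquad\sum_j|w_{ij}|\le c\int_\Omega\varphi_i\frac{|w|}\delta\dd x .
\end{align}
We define two linear operators by the locally finite sums
\begin{align*}
 \fS w:=\sum_{i\sim j}w_{ij}\,\beta(x_j,x_i),\qquad\fL w:=w-\fS w-\sum_i\fB_i(\varphi_i\Div w),
\end{align*}
where the first sum runs over ordered pairs.

\begin{lemma}\label{l-split}
Let $p\in{]1,\infty[}$ and $w\in L^p_{\mathrm{loc}}$.
\begin{enumerate}
 \item The field $\fL w$ is solenoidal. If $w$ is solenoidal, then so is $\fS w$, and $w=\fL w+\fS w$.
 \item We have $\|[\fS w]\|_p+\|\fL w/\delta\|_p\le c\|w/\delta\|_p$, and $\|[\fL w]\|_p\le c\|[w]\|_p$ if $w\in X^p$.
 \item Both operators preserve $C_0^\infty$. If $\supp w\subset B_l$, then $\supp\fL w\subset\frac12B_l^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e-beta} and \eqref{e-flux}, $\Div\fS w=\sum_j\langle\Div w,\varphi_j\rangle\theta_{x_j}$. By \eqref{e-bog} the last sum in the definition of $\fL w$ has divergence $\Div w-\Div\fS w$. This proves (i).

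If $i\sim j$ and $y\in\supp\beta(x_j,x_i)$, then $B_i\subset B(y,\delta(y))$ by \eqref{e-beta} and \eqref{e-qh}. Hence \eqref{e-flux} gives $[\fS w]\le cM(w/\delta)$. From \eqref{e-bog} and the identity $\varphi_i\Div w=\Div(\varphi_iw)-w\cdot\nabla\varphi_i$ we get
\begin{align*}
 \|\fB_i(\varphi_i\Div w)\|_p\le c\|w\|_{L^p(B_i)},\qquad\|[\fB_i(\varphi_i\Div w)]\|_p\le c\|\nabla w\|_{L^p(B_i)} .
\end{align*}
Now (ii) follows by bounded overlap.

The first claim in (iii) follows from Proposition~\ref{p-cm}. If $\supp w\subset B_l$, then only indices $i,j\sim l$ contribute. So $k(x_l,\cdot)\le1/10$ on $\supp\fL w$, and \eqref{e-qh} gives the second claim.
\end{proof}

\begin{lemma}\label{l-dense}
If $\Omega$ satisfies $(\mathrm H_p)$, then $\cV$ is dense in $V^p$.
\end{lemma}

\begin{proof}
Let $u\in V^p$. Choose $u_n\in C_0^\infty$ with $u_n\to u$ in $X^p$. Since $u/\delta\in Z^p$, Lemma~\ref{l-dual} provides $w_n\in\cV$ with $w_n/\delta\to u/\delta$ in $L^p$. Then $\fL u_n+\fS w_n$ belongs to $\cV$ and tends to $\fL u+\fS u=u$ in $X^p$.
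\end{proof}

We turn to the three implications. By Lemma~\ref{l-dual} and Corollary~\ref{c-orth}, condition (ii) of Theorem~\ref{t-crit} says that $\cG^2$ is stably complemented, or equivalently that $Z^2$ is.

\subsection*{Step 1: (i) implies (ii)}
For $u\in X^2$ let $\fP_0u\in V^2$ be the solution of \eqref{e-stokes} with $A=\mathrm{Id}$ and $F=\nabla u$. Then $\fP_0$ is a projection onto $V^2$ and $\nabla\fP_0u=\Pi_{\nabla V^2}\nabla u$. By (i) and Corollary~\ref{c-orth}, $\|\nabla\fP_0u\|_q\le c\|\nabla u\|_q$ for $q$ near $2$. For such $q$ we also have $\|\fP_0u/\delta\|_q\le c\|\nabla\fP_0u\|_q$. This follows from Proposition~\ref{p-kz} if $q<2$, and from Lemma~\ref{l-hk} with $\Lambda\to\infty$ if $q>2$. Now put
\begin{align*}
 \Pi J:=\delta^{-1}(\fL+\fP_0\fS)(\delta J),\quad J\in L^2 .
\end{align*}
By Lemma~\ref{l-split} this operator maps into $Z^2$ and is bounded in the $L^q$-norm for $q$ near $2$. If $J\in Z^2$, then $\fS(\delta J)\in V^2$, and so $\Pi J=J$. Thus $Z^2$ is stably complemented.

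\subsection*{Step 2: (ii) implies (iii)}
Now $\Pi_{Z^2}$ is bounded in the $L^q$-norm for $q$ near $2$. By Lemma~\ref{l-split},
\begin{align*}
 \fP u:=\fL u+\fS\bigl(\delta\,\Pi_{Z^2}(u/\delta)\bigr)
\end{align*}
is a projection of $X^2$ onto $V^2$ as required in Proposition~\ref{p-meyers}. Let $p>2$ be close to $2$, depending on $\Omega$ and $\kappa$. Every functional on $V^{p'}$ has the form $v\mapsto\langle F,\nabla v\rangle$ with $F\in L^p$, and the corresponding solution $u$ of \eqref{e-stokes} belongs to $V^p$ by Proposition~\ref{p-meyers}. Owing to Proposition~\ref{p-kz} and Lemma~\ref{l-dense}, $V^2$ is dense in $V^{p'}$. Hence \eqref{e-stokes} extends to $v\in V^{p'}$, and $A_p$ is surjective. It is injective because $A_2$ is. The transposed tensor has the same ellipticity, so the exponents below $2$ follow by taking adjoints.

\subsection*{Step 3: (iii) implies (i)}
Let $A_p$ be an isomorphism for some $p>2$ and let $F\in L^p$. The solution in $V^p$ also solves \eqref{e-stokes}, since $V^p\subset V^2\subset V^{p'}$. By uniqueness the two solutions agree. \hfill$\square$

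\begin{proof}[Proof of Corollary~\ref{c-bilip}]
Let $T:\Omega\to\widetilde\Omega$ be a bi-Lipschitz homeomorphism and let $\tilde\delta$ be the distance to $\partial\widetilde\Omega$. Then $\tilde\delta\circ T$ is comparable to $\delta$, so $(\mathrm H_2)$ is preserved. The map $G\mapsto\delta\,(\nabla T)^{\top}\bigl((G/\tilde\delta)\circ T\bigr)$ is an isomorphism of $L^q(\widetilde\Omega)$ onto $L^q(\Omega)$ for every $q$, and it takes $\cG^2(\widetilde\Omega)$ onto $\cG^2(\Omega)$. Hence one of these spaces is stably complemented if and only if the other is.
\end{proof}

\section{Proof of Theorem~\ref{t-ex}}\label{sec-ex}

\noindent The domain $\Omega=\Omega_\sigma$ is a thin gap with a much thinner constriction along $\{x_2=0\}$. The exponents are chosen so that, at every distance from the tip, the constriction and the rest of the gap offer the same resistance to a flow. A force spread over the gap then deposits a fixed share of its energy in the constriction, whose relative volume tends to zero.

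\subsection*{Step 1: The geometry}
Write $y=(x',x_d)\in\R^{d-1}$. Then $\Omega=\{(x_1,y):y\in K,\ |x_1|<g(y)\}$, where $K=\{|x'|<x_d<1\}$ is convex and $g$ is positive and Lipschitz on $K$. A boundary point with $y\in\partial K$ has an exterior half-space. Every other boundary point satisfies $x_1=\pm g(y)$ and is the vertex of an exterior cone $\{\pm\xi_1>\operatorname{Lip}(g)|\xi_y|\}$. This is the exterior cone condition. Moreover,
\begin{align*}
 \min\{\dist(y,\partial K),\,c(g(y)-|x_1|)\}\le\delta(x)\le g(y),\quad x\in\Omega .
\end{align*}

Let $Q:=\{y:|x'|<1,\ 2<x_d<3\}$. For small $\rho>0$ put
\begin{align*}
 h:=\rho^{1+2\sigma},\qquad b:=\rho^{1+3\sigma},\qquad\omega(x_2):=\min\{h,b+|x_2|\},\qquad\nu:=b^2\rho^{d-2}.
\end{align*}
The balance of resistances is the identity $h^3=\rho b^2$. From now on all constants are independent of $\rho$. On $\rho Q$ we have $\omega\le g\le c\,\omega$ and $\dist(\cdot,\partial K)\ge\rho/2$. So for $x\in\Omega$ with $y\in\rho Q$,
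\begin{align}\label{e-deltaomega}
 \delta(x)\le c\,\omega(x_2),\qquad\text{and}\qquad\delta(x)\ge c^{-1}\omega(x_2)\ \text{ if }|x_1|\le\omega(x_2)/2 .
\end{align}
Since $d\ge3$, there is a solenoidal field $v=(v_2,\dots,v_d)\in C_0^\infty(Q)$ such that $v_2$ does not vanish identically on $\{x_2=0\}$. For instance, take $v=(\partial_d\psi,0,\dots,0,-\partial_2\psi)$ with a suitable $\psi\in C_0^\infty(Q)$.

\subsection*{Step 2: A pressure that jumps across the constriction}
Put
\begin{align*}
 \pi(x):=v_2(y/\rho)\max\{-1,\min\{1,x_2/b\}\},\qquad\Sigma:=\{x\in\Omega:y\in\rho Q,\ |x_2|<b\}.
\end{align*}
We split $\delta\nabla\pi\in\cG^2$ as $G_0+G_1$, where $G_0:=\mathbf 1_\Sigma\,\delta\nabla\pi$. By \eqref{e-deltaomega}, $|G_0|\le c$, and clearly $|\Sigma|\le c\nu$. Furthermore $|G_1|\le ch/\rho$, and $G_1$ vanishes outside a set of measure $ch\rho^{d-1}=c\nu(\rho/h)^2$. Therefore, for $p>2$,
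\begin{align}\label{e-G}
 \|G_0\|_{p'}\|G_1\|_p\le c\,\nu\,(h/\rho)^{1-2/p}.
\end{align}

\subsection*{Step 3: A flow through the constriction}
Let $\alpha:\R\to[0,1]$ be smooth with $\alpha=0$ on $]-\infty,-\frac12]$ and $\alpha=1$ on $[\frac12,\infty[$. With the Lipschitz function $a(x):=\alpha(x_1/\omega(x_2))$ define
\begin{align*}
 w(x):=\bigl(-\partial_2a(x)\,v_2(y/\rho),\ \partial_1a(x)\,v(y/\rho)\bigr)\in\R\times\R^{d-1}.
\end{align*}
As $a$ depends only on $x_1,x_2$ and $v$ is solenoidal, $\Div w=0$ in the sense of distributions. The field $w$ vanishes unless $y\in\rho Q$ and $|x_1|\le\omega/2$, and $|w|\le c/\omega$. Hence $J:=w/\delta\in Z^2$, and \eqref{e-deltaomega} gives
\begin{align*}
 \|J\|_2^2\le c\rho^{d-2}\int_{-\rho}^{\rho}\omega^{-3}\dd x_2\le c\rho^{d-2}(b^{-2}+\rho h^{-3})\le c\rho^{d-2}b^{-2}.
\end{align*}
Since $\pi$ does not depend on $x_1$ and $\int\partial_1a\dd x_1=1$,
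\begin{align*}
 \langle G_0,J\rangle=\int_{\{|x_2|<b\}}\nabla_y\pi\cdot v(y/\rho)\dd y=\frac1b\int_{\{|x_2|<b\}}v_2(y/\rho)^2\dd y+O(b\rho^{d-3}).
\end{align*}
As $\rho\to0$ we have $b/\rho\to0$. So $\rho^{2-d}\langle G_0,J\rangle$ tends to twice the integral of $v_2^2$ over $\{x_2=0\}$, which is positive. For small $\rho$ it follows that
\begin{align}\label{e-lower}
 \|\Pi_{Z^2}G_0\|_2^2\ge\frac{\langle G_0,J\rangle^2}{\|J\|_2^2}\ge c^{-1}\nu .
\end{align}

\subsection*{Step 4: Conclusion}
Suppose that $\Pi_{Z^2}$ were bounded on $L^p$ for some $p>2$. Since $\Pi_{Z^2}(G_0+G_1)=0$, the estimates \eqref{e-lower} and \eqref{e-G} would give
\begin{align*}
 c^{-1}\nu\le\langle G_0,\Pi_{Z^2}G_0\rangle=-\langle G_0,\Pi_{Z^2}G_1\rangle\le c\,\nu\,\rho^{2\sigma(1-2/p)} .
\end{align*}
This is false for small $\rho$. Thus condition (ii) of Theorem~\ref{t-crit} fails, and so does (i). By Step~3 of Section~\ref{sec-crit}, the operator $A_p$ with $A=\mathrm{Id}$ is not an isomorphism for any $p>2$. Taking adjoints excludes $p<2$ as well. \hfill$\square$

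\section{Proof of Theorem~\ref{t-hyp}}\label{sec-hyp}

\noindent In view of Proposition~\ref{p-meyers} it suffices to prove the following result, for which Hardy's inequality is not needed.

\begin{theorem}\label{t-proj}
Let $\Omega$ be a bounded Gromov hyperbolic domain. There is a linear operator $\fP$ that, for every $q\in{]1,\infty[}$, is a bounded projection of $X^q$ onto its subspace of solenoidal fields.
\end{theorem}

We shall close up each field $\beta(x_j,x_i)$ in the definition of $\fS$ by means of paths from $x_i$ and $x_j$ to the base point $x_0$. If geodesics were used, the fluxes from a large part of $\Omega$ could accumulate in one narrow passage. We therefore modify them so that the paths of neighboring points agree exactly in such passages, and their contributions cancel. The construction is related to Mineyev's bicombings of hyperbolic groups \cite{Min} and to Manning's bottleneck argument for quasi-trees \cite{Man}.

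\subsection*{Step 1: Merging geodesics}
Let $\gamma_i$ be a geodesic from $x_0$ to $x_i$, parametrized by quasihyperbolic length and extended by $\gamma_i(t):=x_i$ for $t\ge k(x_0,x_i)$. Put $z_i^n:=\gamma_i(n)$ for integers $n\ge0$. By the triangle inequality,
\begin{align}\label{e-fellow}
 n\le k(x_0,x_i)\ \text{ and }\ k(z_i^n,\gamma_j)\le t\quad\Longrightarrow\quad k(z_i^n,z_j^n)\le2t .
\end{align}
Indeed, a nearest point $\gamma_j(s)$ with $s\le k(x_0,x_j)$ satisfies $|s-n|\le t$. As a consequence,
\begin{align}\label{e-neigh}
 k(z_i^n,z_j^n)\le2\fh+2\quad\text{if }i\sim j .
\end{align}
To see this, we may assume by symmetry that $n\le k(x_0,x_i)$, since the claim is trivial if $n$ exceeds both lengths. Then hyperbolicity of the triangle $x_0,x_i,x_j$ allows us to use \eqref{e-fellow} with $t=\fh+1$.

Let $N:=(2C_0+2)e^{5\fh+2}$, with $C_0$ from Proposition~\ref{p-sep}. We call an index $i$ \emph{$n$-remote} if
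\begin{align*}
 |x_i-z_i^n|>N\delta(z_i^n).
\end{align*}
This implies $n<k(x_0,x_i)$. The point of the next lemma is that the bound does not depend on the length of the chain.

\begin{lemma}\label{l-chain}
If $i_0\sim i_1\sim\dots\sim i_s$ and all these indices are $n$-remote, then $k(z_{i_0}^n,z_{i_s}^n)\le2\fh$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Write $z_l:=z_{i_l}^n$. By the induction hypothesis and \eqref{e-neigh}, $k(z_0,z_l)\le4\fh+2$ for all $l\le s$.

Suppose that $k(z_0,w)\le\fh$ for a point $w$ on a geodesic from $x_{i_0}$ to $x_{i_s}$. By Proposition~\ref{p-sep} the polygon with vertices $x_{i_0},\dots,x_{i_s}$ contains a point $y\in B(w,C_0\delta(w))$. Some vertex $x_{i_l}$ satisfies $|x_{i_l}-y|\le\delta(y)\le(C_0+1)\delta(w)$. Since $k(w,z_l)\le5\fh+2$, we infer from \eqref{e-qh} that
\begin{align*}
 |x_{i_l}-z_l|\le(2C_0+1)\delta(w)+|w-z_l|\le N\delta(z_l).
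\end{align*}
This contradicts the remoteness of $i_l$. So there is no such $w$, and hyperbolicity gives $k(z_0,\gamma_{i_s})\le\fh$. Now \eqref{e-fellow} completes the induction.
\end{proof}

For fixed $n$, the relation $\sim$ makes the set of $n$-remote indices a graph. If $i$ is $n$-remote, let $i^*$ be the smallest index in its connected component and put $a_i^n:=z_{i^*}^n$. Otherwise put $a_i^n:=z_i^n$. By Lemma~\ref{l-chain},
\begin{align}\label{e-anchor}
 k(a_i^n,z_i^n)\le2\fh,\qquad a_i^0=x_0,\qquad a_i^n=x_i\ \text{ for }n\ge k(x_0,x_i).
\end{align}
Moreover,
\begin{align}\label{e-merge}
 i\sim j\ \text{ and }\ a_i^n\ne a_j^n\quad\Longrightarrow\quad|x_i-z_i^n|\le c\,\delta(z_i^n).
\end{align}
In fact, in this situation one of the two indices is not $n$-remote. If it is $i$, there is nothing to show. If it is $j$, then $|x_j-z_j^n|\le N\delta(z_j^n)$ and $|x_i-x_j|\le\delta(x_j)\le(N+1)\delta(z_j^n)$, and we conclude by \eqref{e-neigh} and \eqref{e-qh}.

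\subsection*{Step 2: Elementary solenoidal fields}
For $i\sim j$ and $n\ge0$ put
\begin{align*}
 \zeta_{ij}^n:=\beta(a_j^{n+1},a_i^{n+1})-\beta(a_j^n,a_i^n)-\beta(a_i^n,a_i^{n+1})+\beta(a_j^n,a_j^{n+1}).
\end{align*}
The four divergences cancel, so $\zeta_{ij}^n\in\cV$. By \eqref{e-neigh} and \eqref{e-anchor} the four points involved have bounded $k$-distance from $z_i^n$. Hence \eqref{e-beta} gives
\begin{align}\label{e-zeta}
 [\zeta_{ij}^n]\le c\,\delta^{-d},\qquad k(y,z_i^n)\le c\ \text{ for }y\in\supp\zeta_{ij}^n .
\end{align}
We claim that, with a fixed constant $c_1$,
\begin{align}\label{e-supp}
 y\in\supp\zeta_{ij}^n\quad\Longrightarrow\quad|n-k(x_0,y)|\le c_1\ \text{ and }\ B_i\subset B(y,c_1\delta(y)).
\end{align}
By \eqref{e-anchor} the field $\zeta_{ij}^n$ vanishes if $n\ge k(x_0,x_i)+1$. For the other $n$ we have $|n-k(x_0,z_i^n)|\le1$, and \eqref{e-zeta} gives the first assertion. The field also vanishes if $a_i^n=a_j^n$ and $a_i^{n+1}=a_j^{n+1}$. So \eqref{e-merge} applies to $n$ or to $n+1$. Together with \eqref{e-zeta} and \eqref{e-qh} it yields $|x_i-y|\le c\delta(y)$. Then also $\delta(x_i)\le c\delta(y)$, and the second assertion follows.

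Let $w/\delta\in L^q$. Combining \eqref{e-zeta}, \eqref{e-supp} and \eqref{e-flux}, we obtain for every $y\in\Omega$
\begin{align}\label{e-key}
 \sum_{i\sim j}\sum_{n\ge0}|w_{ij}|\,[\zeta_{ij}^n](y)\le\frac c{\delta(y)^d}\int_{\Omega\cap B(y,c_1\delta(y))}\frac{|w|}\delta\dd x\le c\,M(w/\delta)(y).
\end{align}
By the maximal theorem and dominated convergence, the series
\begin{align}\label{e-K}
 \fK w:=\sum_{i\sim j}\sum_{n\ge0}w_{ij}\,\zeta_{ij}^n
\end{align}
converges pointwise and in $X^q$. Its sum is solenoidal, and $\|[\fK w]\|_q\le c\|w/\delta\|_q$.

\subsection*{Step 3: The reproducing property}
We show that $\fK w=\fS w$ if $w/\delta\in Z^q$. Let $\beta_i:=\sum_n\beta(a_i^n,a_i^{n+1})$. Only terms with $n<k(x_0,x_i)$ occur, and at a given point $y$ only those with $|n-k(x_0,y)|\le c$ contribute. Thus $|\beta_i(y)|\le c\delta(y)^{1-d}$, uniformly in $i$. By \eqref{e-anchor} the sum over $n$ in \eqref{e-K} telescopes:
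\begin{align*}
 \sum_{n\ge0}\zeta_{ij}^n=\beta(x_j,x_i)-\beta_i+\beta_j .
\end{align*}
Fix $y\in\Omega$ and $e\in\R^d$, and put $\pi:=\sum_j(e\cdot\beta_j(y))\varphi_j$. Then $\delta\nabla\pi$ is bounded, so it belongs to $\cG^{q'}$, and
\begin{align*}
 \nabla\pi=\sum_{i\sim j}e\cdot(\beta_j(y)-\beta_i(y))\,\varphi_i\nabla\varphi_j .
\end{align*}
Since $w/\delta$ is integrable, we may integrate term by term. Lemma~\ref{l-dual} gives
\begin{align*}
 e\cdot(\fK w-\fS w)(y)=\sum_{i\sim j}w_{ij}\,e\cdot(\beta_j(y)-\beta_i(y))=\langle w/\delta,\delta\nabla\pi\rangle=0 .
\end{align*}

Finally put $\fP:=\fL+\fK$. This operator is bounded on every $X^q$ and has solenoidal values. If $u\in X^q$ is solenoidal, then $\fP u=\fL u+\fS u=u$. This proves Theorem~\ref{t-proj}, and with it Theorem~\ref{t-hyp}. \hfill$\square$

\begin{remark}
By means of $\iota$ and $\fP\fR$, the solenoidal subspaces of $X^q$ are retracts of $L^q$ for all $q\in{]1,\infty[}$ at once. So on a bounded Gromov hyperbolic domain the spaces $V^q$ interpolate like the Lebesgue spaces on every interval of exponents for which $(\mathrm H_q)$ holds.
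\end{remark}

\section{Solenoidal Lipschitz truncation}\label{sec-trunc}

\noindent We close with the proof of Theorem~\ref{t-trunc}. By the previous section every $u\in V^p=V^p\cap X^p$ has the decomposition
\begin{align}\label{e-decomp}
 u=\sum_lv_l+\sum_{i\sim j}\sum_{n\ge0}u_{ij}\,\zeta_{ij}^n,\qquad v_l:=\fL(\varphi_lu).
\end{align}
Each term is solenoidal and has compact support in $\Omega$, so the terms can be modified one at a time. For the first sum we truncate local potentials, as in \cite{BDS}. We use the following classical fact, which results from the pointwise Taylor estimates in \cite{BH} and Whitney's extension theorem \cite[Ch.~VI, Thm.~4]{Ste}.

\begin{proposition}\label{p-lusin}
For $\Psi\in W^{2,p}(\R^d)$ and $\lambda>0$ there is $\Psi^\lambda$ with $\|\Psi^\lambda\|_{W^{2,\infty}(\R^d)}\le c\lambda$ such that $\Psi^\lambda=\Psi$ a.e.\ on $\{M(|\Psi|+|\nabla\Psi|+|\nabla^2\Psi|)\le\lambda\}$.
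\end{proposition}

\subsection*{Step 1: The first sum}
By Lemma~\ref{l-split}, $v_l$ is supported in $\frac12B_l^*$ and $\|[v_l]\|_p\le c\|[u]\|_{L^p(B_l)}$. After rescaling, Proposition~\ref{p-cm} gives $v_l=\Div\Psi_l$ with $\Psi_l$ skew-symmetric and supported in the closure of $\frac12B_l^*$. By the same proposition and the maximal theorem, the function
\begin{align*}
 g_l:=\mathbf 1_{B_l^*}\,M\bigl(\delta(x_l)^{-2}|\Psi_l|+\delta(x_l)^{-1}|\nabla\Psi_l|+|\nabla^2\Psi_l|\bigr)
\end{align*}
satisfies $\|g_l\|_p\le c\|[u]\|_{L^p(B_l)}$. We apply Proposition~\ref{p-lusin} at scale $\delta(x_l)$ to the entries of $\Psi_l$ above the diagonal and obtain a skew-symmetric field $\Psi_l^\lambda$. Then $v_l^\lambda:=\Div(\chi_l\Psi_l^\lambda)$ is solenoidal and supported in $B_l^*$, and $[v_l^\lambda]\le c\lambda$. Almost everywhere on $\{g_l\le\lambda\}$ we have $\chi_l\Psi_l^\lambda=\chi_l\Psi_l=\Psi_l$, and therefore $v_l^\lambda=v_l$.

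\subsection*{Step 2: The second sum}
Let $w^\lambda$ be the sum of those terms $u_{ij}\zeta_{ij}^n$ for which $\supp\zeta_{ij}^n$ meets the set $\{M(u/\delta)\le\lambda\}$. By \eqref{e-key} it is a solenoidal element of $X^p$, and on this set it agrees with the full sum.

Suppose that $y$ lies in the support of a retained term. By \eqref{e-zeta} there is a point $y'$ with $k(y,y')\le c$ and $M(u/\delta)(y')\le\lambda$. Since $B(y,c_1\delta(y))\subset B(y',c\delta(y))$, the middle expression in \eqref{e-key} is at most $c\lambda$. Hence $[w^\lambda]\le c\lambda$ a.e.\ in $\Omega$.

\subsection*{Step 3: Conclusion}
Put
\begin{align*}
 g:=M[u]+\sum_lg_l,\qquad u_\lambda:=\sum_lv_l^\lambda+w^\lambda .
\end{align*}
Then $g\ge|\nabla u|$ almost everywhere. Bounded overlap and $(\mathrm H_p)$ give $\|g\|_p\le c\|[u]\|_p\le c\|\nabla u\|_p$. By \eqref{e-decomp}, $u_\lambda=u$ a.e.\ on $\{g\le\lambda\}$. The field $u_\lambda$ is solenoidal with $|\nabla u_\lambda|\le c\lambda$ and $|u_\lambda|\le c\lambda\delta$. So it belongs to $V^p$, and its extension by zero is solenoidal and $c\lambda$-Lipschitz on $\R^d$. Finally, $\nabla(u-u_\lambda)$ vanishes a.e.\ on $\{g\le\lambda\}$ and is bounded by $cg$ on $\{g>\lambda\}$. This gives \eqref{e-trunc}. \hfill$\square$

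\end{document}
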